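\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}{\tfrac{\sqrt{-1}}{2\pi}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
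\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ar}{Ar}

\title{The Arakelov equality and families of Shimura type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a smooth quasi-projective variety of log general type. For
polarized variations of Hodge structure of any weight on $U$, we prove an
Arakelov inequality whose defect controls the Harder--Narasimhan slopes of the
Hodge bundles. We determine the equality case for integral variations with
generically immersive period map. As an application, the Arakelov equality
alone characterizes Kuga fibre spaces when the log canonical class of the base
is nef. This answers a question of M\"oller, Viehweg and Zuo.

Two tools are used. One is a sequence of twisted K\"ahler--Einstein metrics of
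Poincar\'e type, whose classes approach the positive part of the log canonical
class. The other is a Bochner estimate which, in the equality case, makes the
covariant derivative of the Higgs field tend to zero in measure. No regularity
theory for a limiting metric is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A numerical characterization of Kuga fibre spaces}
Let $U$ be a smooth complex quasi-projective variety of dimension $n$. Let $Y$
be a smooth projective compactification whose boundary $S$ is a simple normal
crossing divisor. Consider a family $f:\mathcal X\to U$ of polarized abelian
varieties of dimension $g$, with unipotent local monodromy along $S$. The local
system $R^1f_*\C$ is a direct sum of irreducible complex variations of Hodge
structure. If $E^{1,0}$ and $E^{0,1}$ are the Hodge bundles on $Y$ of a
non-unitary summand, the Arakelov inequality reads
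\begin{equation}\label{eq-arakelov}
 \mu(E^{1,0})-\mu(E^{0,1})\leq\mu\bigl(\Omega^1_Y(\log S)\bigr).
\end{equation}
Over curves, inequalities of this kind go back to Faltings and Deligne
(\cite{Fal83,Del87}), and Viehweg--Zuo (\cite{VZ04}) showed that the equality
case leads to Shimura curves. In higher dimension the slopes are taken with
respect to $(K_Y+S)^{n-1}$. Viehweg--Zuo (\cite{VZ07}) proved
\eqref{eq-arakelov} when $\Omega^1_Y(\log S)$ is nef and $K_Y+S$ is ample with
respect to $U$.

We call $f$ a \emph{Kuga fibre space} if $U=\Gamma\backslash M$ is the quotient
of a Hermitian symmetric domain by a torsion-free arithmetic lattice, and the
period map is a totally geodesic holomorphic embedding of $M$ into the Siegel
space $\mathbb H_g$. Under the two positivity assumptions above,
M\"oller--Viehweg--Zuo (\cite{MVZ12}) characterized Kuga fibre spaces by two
conditions. The first is equality in \eqref{eq-arakelov} for every non-unitary
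irreducible summand. The second prescribes the length of the iterated
Kodaira--Spencer map along those factors of the base whose cotangent bundle
behaves like that of a ball. They left open whether the second condition is
needed; see the introduction of \cite{MVZ12}.

Recently, Costantini--Greb--Tamborini (\cite{CGT26}) worked with log canonical
compactifications whose log canonical class is nef and big, and characterized
totally geodesic ball quotients in $\mathcal A_g$. Their argument also combines
the Arakelov equality with a length equality.

We show that the length condition is superfluous. The positivity assumptions
can also be reduced to the nefness of $K_Y+S$.

\begin{theorem}[Characterization of Kuga fibre spaces]\label{thm-kuga}
Let $f:\mathcal X\to U$ be as above. Suppose that its moduli map is generically
finite and that $K_Y+S$ is nef. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
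\item Equality holds in \eqref{eq-arakelov} for every non-unitary irreducible
summand of $R^1f_*\C$.
\item The pull-back of $f$ to some finite \'etale cover of $U$ is a Kuga fibre
space.
\end{enumerate}
\end{theorem}

\subsection{The Arakelov inequality over a base of log general type}
Theorem~\ref{thm-kuga} follows from results that hold in every weight and for
every compactification. Put $L=K_Y+S$ and assume only that $L$ is big. We
measure degrees with the positive intersection product $\langle L^{n-1}\rangle$.
For a divisor $D$ on $Y$, this means that
\begin{equation}\label{eq-degree}
 \deg D:=\langle L^{n-1}\rangle\cdot D
 =\frac1n\,\frac{d}{dt}\Big|_{t=0}\vol(L+tD).
\end{equation}
If $L$ is nef, then $\deg D=L^{n-1}\cdot D$. We write
\[
 \mu_\Omega:=\mu\bigl(\Omega^1_Y(\log S)\bigr)=\vol(L)/n>0.
\]

Let $\V$ be a polarized complex variation of Hodge structure on $U$ with
unipotent local monodromy along $S$. Let $E^p$ be its Hodge bundles on $Y$, let
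$h^p=\rank E^p$, and let $\bar p=\sum ph^p/\sum h^p$. We set
\[
 v(\V):=\sum_p(p-\bar p)^2h^p,\qquad
 \gamma(\V):=\sum_p(p-\bar p)\deg E^p,
\]
and define the \emph{Arakelov defect} by
\[
 \Ar(\V):=v(\V)\,\mu_\Omega-\gamma(\V).
\]
In weight one, with both Hodge bundles nonzero,
\begin{equation}\label{eq-weightone}
 \Ar(\V)=\frac{h^1h^0}{h^1+h^0}
 \bigl(\mu_\Omega-\mu(E^{1,0})+\mu(E^{0,1})\bigr).
\end{equation}
We call $\V$ \emph{totally geodesic} if its period map is generically a
submersion to a Hermitian subdomain of the period domain; see
Definition~\ref{defn-hermitian}.

\begin{theorem}[Quantitative Arakelov inequality]\label{thm-inequality}
Suppose that $L$ is big. Let $\mu_{p,1}\geq\cdots\geq\mu_{p,h^p}$ be the
Harder--Narasimhan slopes of $E^p$, repeated according to rank.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\begin{equation}\label{eq-quantitative}
 \sum_p\sum_{i=1}^{h^p}\bigl(\mu_{p,i}-(p-\bar p)\mu_\Omega\bigr)^2
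 \leq\mu_\Omega\Ar(\V).
\end{equation}
In particular, $\Ar(\V)\geq0$.
\item If $\Ar(\V)=0$, then every $E^p$ is semistable and $\V$ is totally
geodesic.
\end{enumerate}
\end{theorem}

For integral variations, the equality case can be described globally.

\begin{definition}[Shimura type]\label{defn-shimura}
A polarized integral variation on $U$ is of \emph{Shimura type} if the
following hold.
\begin{enumerate}[label=(\arabic*)]
\item Its period map takes values in a Hermitian subdomain $M$. Its monodromy
group $\Gamma$ is neat and acts on $M$ as an arithmetic lattice.
\item The induced morphism $U\to\Gamma\backslash M$ is birational, and the
complement of its image has codimension at least $2$.
\end{enumerate}
\end{definition}

\begin{theorem}[The equality case]\label{thm-equality}
Let $\V$ be the complexification of a polarized integral variation of Hodge
structure on $U$, with unipotent local monodromy along $S$ and generically
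immersive period map. Then $L$ is big, and the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Ar(\V_\alpha)=0$ for every irreducible summand $\V_\alpha$ of $\V$.
\item The variation becomes of Shimura type on a finite \'etale cover $U'$ of
$U$.
\end{enumerate}
If these conditions hold and $L$ is nef, then $U'\to\Gamma\backslash M$ is an
isomorphism.
\end{theorem}

\begin{remark}[Origin of the method]
We follow the plan by which C.~Zhang, S.~Zhang and X.~Zhang prove the
Miyaoka--Yau inequality for minimal K\"ahler klt spaces (\cite{ZZZ25}). They
approach a degenerate polarization by K\"ahler classes on a resolution. Twisted
K\"ahler--Einstein metrics in these classes control the mean curvature of the
Higgs sheaf $\Omega^{[1]}\oplus\mathcal O$, up to a divisorial error that
vanishes in the limit. The norm of the mean curvature of a Higgs bundle is
compared with the sum of the squares of its Harder--Narasimhan slopes. We apply
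this scheme to the Higgs bundle of a variation of Hodge structure. Such twisted
metrics were used earlier in \cite{Gue16,GT22}, and the comparison with slopes
goes back to Atiyah--Bott (\cite{AB83}).

Our Bochner formula is the one behind Yau's Schwarz lemma (\cite{Yau78}). On a
compact K\"ahler--Einstein base it gives $\Ar(\V)\geq0$ and total geodesy in
the equality case directly, and we claim no novelty there. Inequalities of
Arakelov type on compact bases, with totally geodesic equality cases, are due
to Eyssidieux (\cite{Eys99}). For higher weight over compact curves, see also
\cite{BCGT23}. What is new here is the treatment of open bases without
positivity assumptions, the estimate \eqref{eq-quantitative}, and the global
conclusion of Theorem~\ref{thm-equality}.
\end{remark}

\begin{remark}[The birational formulation]
Blowing up $U$ along a smooth centre does not change $\Ar(\V)$, and neither
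does removing a closed subset of codimension at least $2$. Hence condition (2)
of Definition~\ref{defn-shimura} cannot be strengthened without an assumption
on $L$. As in \cite{MVZ12}, Kuga fibre spaces are not required to have a fibre
with complex multiplication.
\end{remark}

\subsection{Structure of this paper.}
Section~\ref{sec-conventions} fixes normalizations and recalls what we use
about volumes, Poincar\'e metrics and Hodge metrics.

Section~\ref{sec-metrics} constructs the approximate K\"ahler--Einstein metrics
and a limit of their volume forms.

Section~\ref{sec-geodesic} attaches a nef line bundle to a totally geodesic
variation, and recognizes variations of Shimura type by an equality of volumes.

Section~\ref{sec-proofs} contains the Bochner estimate and the proofs of the
three theorems above.

\section{Conventions and known results}\label{sec-conventions}

\subsection{Notation}
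Varieties are irreducible and defined over $\C$. A pair $(Y,S)$ as in the
introduction is called a \emph{log smooth compactification} of $U$. A
\emph{variation} is a polarized complex variation of Hodge structure with
unipotent local monodromy along the boundary. We write HN for
Harder--Narasimhan.

Put $dd^c=\ip\partial\bar\partial$. For a K\"ahler form $\w$, set
\[
 \Ric\w=-dd^c\log\w^n,\qquad
 \Lambda\beta=\frac{n\,\beta\wedge\w^{n-1}}{\w^n},\qquad
 \Delta=\Lambda dd^c,\qquad d\nu=\frac{\w^n}{n}.
\]
Thus $\int\Lambda\beta\,d\nu=\int\beta\wedge\w^{n-1}$. Pointwise computations
use coordinates with $\w=\ip\sum dz_k\wedge d\bar z_k$ at the given point,
where the $dz_k$ are taken to be orthonormal.

Let $\sigma$ be a holomorphic section of a Hermitian bundle with curvature $F$
and mean curvature $\cK=\Lambda\ip F$. Then
$\Delta|\sigma|^2=|\nabla\sigma|^2-\langle\cK\sigma,\sigma\rangle$ and
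$\bigl|\partial|\sigma|^2\bigr|\leq|\sigma||\nabla\sigma|$. Hence, for every
$\delta>0$,
\begin{equation}\label{eq-bochner}
 \Delta\log(|\sigma|^2+\delta)\geq
 \frac{\delta|\nabla\sigma|^2}{(|\sigma|^2+\delta)^2}
 -\frac{\langle\cK\sigma,\sigma\rangle}{|\sigma|^2+\delta}.
\end{equation}

\subsection{Volumes and degrees}
By \cite[Theorem A]{BFJ09}, the volume is a $C^1$ function on the big cone. Its
differential at $\xi$ is $n\langle\xi^{n-1}\rangle$, and this equals
$n\xi^{n-1}$ when $\xi$ is nef. Homogeneity gives
$\langle\xi^{n-1}\rangle\cdot\xi=\vol(\xi)$. The curve class
$\langle\xi^{n-1}\rangle$ is movable, so HN filtrations with respect to it
exist (\cite{GKP16}).

\begin{lemma}\label{lem-zariski}
Let $\xi=P+N$, where $P$ is nef and big, $N$ is effective, and $\vol(\xi)=P^n$.
Then $\langle\xi^{n-1}\rangle=P^{n-1}$ and $P^{n-1}\cdot N=0$. If $\xi$ is nef,
then $N=0$.
\end{lemma}

\begin{proof}
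For every $D$ we have $\vol(\xi+tD)\geq\vol(P+tD)$, with equality at $t=0$. The
derivatives at $t=0$ therefore agree, which is the first assertion. It implies
$P^{n-1}\cdot\xi=\vol(\xi)=P^n$, which is the second.

If $\xi$ is nef, then $P^{n-1}\cdot\xi=P^n=\xi^n$. For $n\geq2$ this is the
equality case of the Khovanskii--Teissier inequality, so $\xi\equiv P$ by
\cite[Theorem D]{BFJ09}. For $n=1$ that conclusion is clear. An effective
numerically trivial divisor is zero.
\end{proof}

Let $\tau:(Y',S')\to(Y,S)$ be a morphism of log smooth compactifications.
Suppose that $U'\to U$ is either proper birational or finite \'etale, and let
$d$ be its degree. Then
\begin{equation}\label{eq-logpullback}
 K_{Y'}+S'=\tau^*L+F,
\end{equation}
where $F$ is effective and $\tau(F)$ has codimension at least $2$.
Consequently,
\begin{equation}\label{eq-invariance}
 \vol(K_{Y'}+S'+t\tau^*D)=d\,\vol(L+tD).
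\end{equation}

\subsection{Metrics of Poincar\'e type}
Let $s_i$ be sections defining the components of $S$. Choose smooth norms with
$|s_i|^2\leq e^{-1}$, and put
\[
 \psi=\psi_S:=-\sum_i\log\bigl(\log|s_i|^2\bigr)^2\leq0.
\]
Fix a K\"ahler form $\w_0$ on $Y$ and a constant $c>0$. After the norms are
scaled down, $\w_0+c\,dd^c\psi$ is a complete K\"ahler metric of finite volume
on $U$. A K\"ahler metric quasi-isometric to it is said to be of
\emph{Poincar\'e type}. For such a metric, $d\psi$ and $dd^c\psi$ are bounded
and $\psi$ is integrable. We refer to \cite{KobR84}.

\begin{definition}[Admissible representatives]
Let $\xi$ be a $(1,1)$-class on $Y$. A smooth form on $U$ is an
\emph{admissible representative} of $\xi$ if it is bounded for a metric of
Poincar\'e type and equals $\beta_0+dd^cu$, where $\beta_0\in\xi$ is smooth on
$Y$ and $|u|\leq C(1+|\psi|)$.
\end{definition}

\begin{lemma}\label{lem-stokes}
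The following statements hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\beta_1,\ldots,\beta_n$ are admissible representatives of
$\xi_1,\ldots,\xi_n$, then
$\int_U\beta_1\wedge\cdots\wedge\beta_n=\xi_1\cdots\xi_n$.
\item Let $\w$ be of Poincar\'e type and let $u$ be smooth and integrable. If
$\Delta u\geq b$, with $b$ continuous and bounded below, then
$\int_Ub\,d\nu\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$. Then $\chi_m=\chi(-\psi/m)$ has compact support and
$|dd^c\chi_m|\leq C/m$. If $u$ is smooth and integrable and $T$ is a bounded
closed $(n-1,n-1)$-form, then
\[
 \int_U\chi_m\,dd^cu\wedge T=\int_Uu\,dd^c\chi_m\wedge T\longrightarrow0.
\]
For (1), use this to replace the $\beta_i$ by smooth forms one at a time. For
(2), take $T=\w^{n-1}$ and apply Fatou's lemma.
\end{proof}

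\begin{theorem}[{\cite{CY80,KobR84,TY87}}]\label{thm-MA}
Suppose that $\w_P=\w_0+dd^c\psi$ is of Poincar\'e type. Let $dV$ be a smooth
positive volume form on $Y$, and put $\Psi=e^\psi dV/\prod_i|s_i|^2$. Then
$\log(\Psi/\w_P^n)$ is bounded. There is a bounded smooth function $\varphi$ on
$U$ such that $\w_P+dd^c\varphi$ is of Poincar\'e type and
\[
 (\w_P+dd^c\varphi)^n=e^\varphi\Psi,\qquad
 \varphi\geq-\sup_U\log(\Psi/\w_P^n).
\]
\end{theorem}

\subsection{Variations of Hodge structure}
Let $\V$ be a variation on $U$. Denote by $E=\bigoplus E^p$ the graded object
of its Deligne extension, by $\theta$ its Higgs field, and by $\nabla$ the
Chern connection of the Hodge metric. The flat connection is
$\nabla+\theta+\theta^*$. Write $\theta=\sum\theta_k\,dz_k$. The $\theta_k$
commute, and the curvature of $\nabla$ is
\begin{equation}\label{eq-curvature}
 \sum_{k,l}[\theta_l^*,\theta_k]\,dz_k\wedge d\bar z_l.
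\end{equation}
We use the following facts. The first two are in \cite{Sch73,CKS86}; see
\cite{Moc07} for complex coefficients.
\begin{enumerate}[label=(H\arabic*)]
\item The $E^p$ are vector bundles on $Y$, and $\theta$ maps $E^p$ to
$E^{p-1}\otimes\Omega^1_Y(\log S)$. The formation of $(E,\theta)$ commutes with
direct sums, tensor operations, and morphisms of log smooth compactifications.
\item The field $\theta$ is bounded for a metric of Poincar\'e type. Local
holomorphic sections of $E^p$ and of its dual have Hodge norm $O(e^{C|\psi|})$.
In particular, the first Chern form of the Hodge metric is an admissible
representative of $c_1(E^p)$.
\item $\V$ is an orthogonal sum of subvariations whose local systems are
irreducible. The Hodge decomposition on an irreducible local system is unique
up to a shift of the index $p$ (\cite{Del87}).
\item If $\theta:T_U\to\End E$ is generically injective, then $L$ is big
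(\cite{Zuo00,BC20}).
\item Let $U^+\subset Y$ be the complement of those components of $S$ that have
nontrivial local monodromy. Suppose that $\V$ is integral, with neat monodromy
group $\Gamma$ and period domain $\cD$. Then $\V$ extends to $U^+$, and the
period map $U^+\to\Gamma\backslash\cD$ is proper (\cite[\S9]{Gri70}).
\end{enumerate}

\section{Approximate K\"ahler--Einstein metrics}\label{sec-metrics}

\subsection{Main result}

\begin{theorem}[Approximate K\"ahler--Einstein metrics]\label{thm-metrics}
Suppose that $L$ is big. There exist a dense Zariski open set $U_0\subset U$
and, for every $j\geq1$, the following data:
\begin{itemize}
\item a birational morphism $\pi_j:Y_j\to Y$ that is an isomorphism over $U_0$,
where $Y_j$ is a log smooth compactification of $U_j=\pi_j^{-1}(U)$;
\item an ample $\Q$-divisor $A_j$ on $Y_j$, and a K\"ahler metric $\w_j$ of
Poincar\'e type on $U_j$ that is an admissible representative of $A_j$;
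\item a smooth semipositive $(1,1)$-form $B_j$ on $Y_j$.
\end{itemize}
They have the following properties as $j\to\infty$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A_j^n\to\vol(L)$, and $A_j^{n-1}\cdot\pi_j^*D\to\deg D$ for every
divisor $D$ on $Y$.
\item $\Ric\w_j\geq-\w_j-B_j$, and $\int_{U_j}B_j\wedge\w_j^{n-1}\to0$.
\item There is a measurable volume form $\Upsilon$ on $U_0$, of total mass
$\vol(L)$, such that in local coordinates $\log\w_j^n\to\log\Upsilon$ almost
everywhere and in $W^{1,1}_{\rm loc}$. Moreover $\w_j\to dd^c\log\Upsilon$
weakly on $U_0$.
\item Fix a K\"ahler form $\w_0$ on $Y$. For every compact set $W\subset U_0$
and every $\kappa>0$, there is $C$ such that, for all $j$, the inequalities
$C^{-1}\w_0\leq\w_j\leq C\w_0$ hold on $W$ outside a set of $\w_0^n$-measure at
most $\kappa$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm-metrics}}

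\subsubsection{The K\"ahler classes}
Write $L\sim_\Q A_0+N_0$ with $A_0$ ample and $N_0$ effective, and put
$U_0=U\setminus\Supp N_0$. Fix a rational number $0<a<1$ so small that $A_0-aS$
is ample. The pair $(Y,(1-a)S)$ is klt. The divisor $L_a=L-aS$ is big, and its
stable base locus lies in $\Supp N_0$.

By \cite{BCHM10}, this pair has a log canonical model $Y\dashrightarrow Y^c$.
The map extracts no divisor and is a morphism on $U_0$. Choose a projective
birational morphism $\pi:Y'\to Y$ from a smooth variety with three properties:
it is an isomorphism over $U_0$, the induced map $q:Y'\to Y^c$ is a morphism,
and $\Sigma=Y'\setminus U_0$ is a simple normal crossing divisor. Then
\[
 \pi^*L_a\sim_\Q P_a+N_a,\qquad P_a^n=\vol(L_a).
\]
Here $P_a$ is the pull-back of an ample $\Q$-divisor on $Y^c$, and $N_a$ is
effective, $q$-exceptional and supported in $\Sigma$.

Put $S'=\pi^{-1}(S)$ and $U'=Y'\setminus S'$. Write $K_{Y'}+S'=\pi^*L+F$ as in
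\eqref{eq-logpullback}. The divisor $F$ is $\pi$-exceptional, hence also
$q$-exceptional. Together with Lemma~\ref{lem-zariski}, this gives
\[
 P_a^{n-1}\cdot\pi^*D=\langle L_a^{n-1}\rangle\cdot D,\qquad
 P_a^{n-1}\cdot(N_a+F)=0.
\]
Choose an effective $\pi$-exceptional $\Q$-divisor $F'$ such that
$\pi^*(A_0-aS)-F'$ is ample. For rational $0<t<1$, set
\begin{align*}
 A&=(1-t)P_a+t\bigl(\pi^*(A_0-aS)-F'\bigr),\\
 N&=(1-t)N_a+t(\pi^*N_0+F')+a\,\pi^*S+F.
\end{align*}
Then $A$ is ample, $N$ is effective and supported in $\Sigma$, and
$K_{Y'}+S'\sim_\Q A+N$. As $t\to0$,
\begin{equation}\label{eq-classes}
\begin{gathered}
 A^n\to\vol(L_a),\qquad
 A^{n-1}\cdot\pi^*D\to\langle L_a^{n-1}\rangle\cdot D,\\
 A^{n-1}\cdot N\to a\,\langle L_a^{n-1}\rangle\cdot S.
\end{gathered}
\end{equation}
Since the volume is $C^1$, these three limits tend to $\vol(L)$, $\deg D$ and
$0$ as $a\to0$.

\subsubsection{The twisted equation}
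We now fix $a$ and $t$. The constants in this step may depend on them, but not
on the parameter $\eps$ introduced below.

Choose a K\"ahler form $\w_A\in c_1(A)$, and choose $\psi=\psi_{S'}$ so that
$\w_P=\w_A+dd^c\psi$ is of Poincar\'e type. Take $k\geq1$ with $kN$ integral.
Let $s$ be a section defining $kN$, fix a smooth norm on $\mathcal O(kN)$, and
let $k\Theta$ be its first Chern form. Since $K_{Y'}+S'\sim_\Q A+N$, we can
choose a smooth volume form $dV$ on $Y'$ such that
$\Psi=e^\psi dV/\prod|s_i|^2$ satisfies
\[
 dd^c\log\Psi=\w_P+\Theta\quad\text{on }U'.
\]
For $0<\eps\leq1$, Theorem~\ref{thm-MA} gives a metric
$\w_\eps=\w_P+dd^c\varphi_\eps$ of Poincar\'e type, with $\varphi_\eps$
bounded, such that
\begin{equation}\label{eq-MA}
 \w_\eps^n=e^{\varphi_\eps}(|s|^2+\eps^2)^{1/k}\,\Psi,\qquad
 \varphi_\eps\geq-C.
\end{equation}
It is an admissible representative of $A$, and
\[
 \Ric\w_\eps=-\w_\eps-\Theta_\eps,\qquad
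 \Theta_\eps:=\Theta+\tfrac1k\,dd^c\log(|s|^2+\eps^2).
\]
Put $\rho_\eps=\eps^2/(|s|^2+\eps^2)$. The form $\Theta_\eps-\rho_\eps\Theta$
is a positive multiple of $\sqrt{-1}\langle\nabla s,\nabla s\rangle$, so it is
semipositive. Choose $C_0>0$ with $\Theta\geq-C_0\w_A$. Then
\[
 B_\eps:=\Theta_\eps+C_0\rho_\eps\w_A
\]
is smooth and semipositive on $Y'$, and $\Ric\w_\eps\geq-\w_\eps-B_\eps$. By
Lemma~\ref{lem-stokes},
\begin{equation}\label{eq-error}
 \int_{U'}B_\eps\wedge\w_\eps^{n-1}
 =A^{n-1}\cdot N+C_0\int_{U'}\rho_\eps\,\w_A\wedge\w_\eps^{n-1}.
\end{equation}
The next statement is the analogue, for cusps, of the error estimate in
\cite[Section 5.2]{ZZZ25}. Our potentials are not uniformly bounded, so we
argue by comparison.

\begin{claim}\label{claim-error}
For $l=0,1$, we have
$\int_{U'}\rho_\eps\,\w_A^l\wedge\w_\eps^{n-l}\to0$ as $\eps\to0$.
\end{claim}

\begin{proof}[Proof of the claim]
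The function $u_\eps=\psi+\varphi_\eps$ is bounded above, so it extends to an
$\w_A$-plurisubharmonic function on $Y'$. By \eqref{eq-MA},
$\int e^{u_\eps}|s|^{2/k}dV\leq A^n$. The functions $u_\eps-\sup u_\eps$ are
bounded in $L^1(dV)$, so Jensen's inequality bounds $\sup u_\eps$ from above.
Thus
\begin{equation}\label{eq-sandwich}
 \psi-C\leq u_\eps\leq C.
\end{equation}

Let $w=2\psi_\Sigma$, with norms chosen so that $\w_A+dd^cw$ is of Poincar\'e
type on $U_0$. Then $w-\psi\to-\infty$ along $\Sigma$. For a continuous
$\w_A$-plurisubharmonic function $u$ on $U_0$, denote by $m_u$ the
Bedford--Taylor measure $\w_A^l\wedge(\w_A+dd^cu)^{n-l}$ on $U_0$. Both
$m_{u_\eps}$ and $m_w$ have mass $A^n$, by Lemma~\ref{lem-stokes}.

For $r>0$, the function $\max(u_\eps,w+r)$ equals $u_\eps$ outside a compact
subset of $U_0$. By Stokes' theorem its measure also has mass $A^n$.
Restricting this measure to two disjoint open sets, we find
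\[
 m_{u_\eps}(\{w+r<u_\eps\})+m_w(\{w+r>u_\eps\})\leq A^n.
\]
With \eqref{eq-sandwich}, this yields
\[
 m_{u_\eps}(\{w-\psi<-r-C\})\leq m_w(\{w\leq C-r\}).
\]
The right-hand side is independent of $\eps$ and tends to $0$ as $r\to\infty$.
The set on the left has compact complement in $U_0$, and $\rho_\eps\to0$
uniformly on that complement. Since $0\leq\rho_\eps\leq1$, the claim follows.
\end{proof}

On $U_0$, consider the smooth volume form
\[
 \Upsilon_\eps:=e^{\varphi_\eps}|s|^{2/k}\Psi=(1-\rho_\eps)^{1/k}\w_\eps^n.
\]
It satisfies
\begin{equation}\label{eq-upsilon}
 dd^c\log\Upsilon_\eps=\w_\eps,\qquad
 (1-\rho_\eps)\w_\eps^n\leq\Upsilon_\eps\leq\w_\eps^n.
\end{equation}
As $\eps\to0$, Claim~\ref{claim-error} gives $\int\Upsilon_\eps\to A^n$. Also
$\log(\Upsilon_\eps/\w_\eps^n)\to0$ in $C^1_{\rm loc}(U_0)$.

\subsubsection{Passage to the limit}
Choose $a_j\to0$, then $t_j$ sufficiently small, and then $\eps_j$ sufficiently
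small. By \eqref{eq-classes}, \eqref{eq-error} and Claim~\ref{claim-error}, the
resulting data satisfy (1) and (2). We can also arrange that
\begin{equation}\label{eq-diagonal}
 \int_{U_0}\Upsilon_j\to\vol(L),\qquad
 \log(\Upsilon_j/\w_j^n)\to0\ \text{ in }C^1_{\rm loc}(U_0).
\end{equation}

By \eqref{eq-upsilon}, $dd^c\log\Upsilon_j>0$ and
$(dd^c\log\Upsilon_j)^n\geq\Upsilon_j$. The Ahlfors--Schwarz lemma for volume
forms (\cite[\S2.4]{KobS98}) applies on every product of discs and punctured
discs in $U_0$. It bounds $\Upsilon_j$ by a universal multiple of the
Poincar\'e volume form. Cover one fixed log smooth compactification of $U_0$ by
finitely many coordinate polydiscs, and shrink them slightly. We obtain a
locally bounded integrable volume form on $U_0$ that dominates every
$\Upsilon_j$.

In local coordinates, the functions $\log\Upsilon_j$ are plurisubharmonic and
locally uniformly bounded above. They cannot tend to $-\infty$ on the connected
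set $U_0$, by \eqref{eq-diagonal} and dominated convergence. Hence a
subsequence converges almost everywhere and in $W^{1,1}_{\rm loc}$ to a
plurisubharmonic limit $\log\Upsilon$ (\cite[\S3.2]{Hor94}). Dominated
convergence gives $\int\Upsilon=\vol(L)$. Property (3) now follows from
\eqref{eq-upsilon} and \eqref{eq-diagonal}.

Finally, (3) shows that $\tr_{\w_0}\w_j$ and $\log(\w_j^n/\w_0^n)$ are bounded
in $L^1(W)$. Chebyshev's inequality bounds the trace from above and the
determinant from below outside a set of measure $\kappa$. This proves (4).\qed

\section{Totally geodesic variations}\label{sec-geodesic}

\subsection{Hermitian subdomains}
Let $\V$ be a variation. Let $V$ be its space of flat sections on the universal
cover $\widetilde U$, and let $G$ be the unitary group of the flat Hermitian
form on $V$ that polarizes $\V$. The group $G$ acts properly and transitively
on the period domain $\cD$. Denote the period map by $\phi:\widetilde U\to\cD$.
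Each point of $\cD$ defines a grading of $\End V$.

\begin{definition}\label{defn-hermitian}
A \emph{Hermitian subdomain} of $\cD$ is an orbit $M=G'\cdot o$ of a connected
semisimple subgroup $G'\subset G$ without compact factors, such that the
complexified Lie algebra of $G'$ has the form
$\fl=\fl^{-1}\oplus\fl^0\oplus\fl^1$ for the grading defined by $o$. We call
$\V$ \emph{totally geodesic} if $\phi$ takes values in a Hermitian subdomain
$M$ and is a submersion to $M$ at some point.
\end{definition}

Such an $M$ is a Hermitian symmetric domain, possibly a point. It is a closed
complex submanifold of $\cD$ with holomorphic tangent space $\fl^{-1}$. The
Hermitian subdomains contained in $\mathbb H_g$ are its complete totally
geodesic complex submanifolds.

\begin{lemma}\label{lem-parallel}
Let $U_1\subset U$ be a dense Zariski open set on which $\theta:T_U\to\End E$
has constant rank. If its image $\fa$ is preserved by $\nabla$ on $U_1$, then
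$\V$ is totally geodesic.
\end{lemma}

\begin{proof}
The curvature \eqref{eq-curvature} preserves $\fa$, so
$[[\fa^*,\fa],\fa]\subset\fa$. Moreover $[\fa,\fa]=0$. Hence
\[
 \fl:=\fa\oplus[\fa,\fa^*]\oplus\fa^*
\]
is a $\nabla$-parallel bundle of Lie subalgebras. It is stable under brackets
with $\theta$ and $\theta^*$, so it is flat. The preimage $\widetilde U_1$ of
$U_1$ in $\widetilde U$ is connected. We may therefore regard $\fl$ as a fixed
subalgebra of $\End V$.

The algebra $\fl$ is stable under adjoints, so it is reductive, and its centre
is graded and stable under adjoints. A central element of degree $\pm1$ is
normal and nilpotent, hence zero. A central element of degree $0$ is orthogonal
to $[\fa,\fa^*]$, hence zero. Thus $\fl$ is semisimple. Its real form
$\fl_\R=\fl\cap\operatorname{Lie}G$ is generated by the elements $x+x^*$ with
$x\in\fa$, so it has no compact factor. Let $G'$ be the corresponding connected
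subgroup of $G$.

Along a path $c$ in $\widetilde U_1$, parallel transport for $\nabla$ is given
in the flat trivialization by the solution of
$\dot g=(\theta+\theta^*)(\dot c)\,g$ with $g(0)=1$. The coefficient lies in
$\fl_\R$, so $g(t)\in G'$. This transport preserves the Hodge decomposition,
whence $\phi(c(t))=g(t)\phi(c(0))$. Thus $\phi(\widetilde U_1)$ lies in a
single orbit $M$ of $G'$, and so does $\phi(\widetilde U)$ by continuity. On
$\widetilde U_1$ the image of $d\phi$ is $\fa=\fl^{-1}$.
\end{proof}

Suppose now that $\V$ is totally geodesic and that $\theta$ is generically
injective, so that $\dim M=n$. At a general point, $\fl$ is generated by the
values of $\theta$ and $\theta^*$. Hence $\fl$ and $M$ are invariant under
monodromy, and $\fl$ is a subvariation of $\End\V$.

Let $\bar\fa$ be the Hodge bundle of degree $-1$ of $\fl$ on $Y$. By (H1), the
Higgs field is a morphism
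\begin{equation}\label{eq-theta}
 \theta:T_Y(-\log S)\longrightarrow\bar\fa
\end{equation}
between bundles of rank $n$, and it is generically an isomorphism. Put
$P=(\det\bar\fa)^{-1}$, and let $R\geq0$ be the divisor of the determinant of
\eqref{eq-theta}. Then
\begin{equation}\label{eq-LPR}
 L\sim P+R.
\end{equation}

Let $\w_M$ be the invariant K\"ahler form on $M$ with $\Ric\w_M=-\w_M$. We use
the same symbol for the form that it induces on $U$. On $\widetilde U$, the
bundle $\bar\fa$ with its Hodge metric is the pull-back of $T_M$ with an
invariant metric. By (H2), $\w_M$ is therefore an admissible representative of
$P$. It extends to a closed positive current in $c_1(P)$ with zero Lelong
numbers, so $P$ is nef (\cite{Dem92}). By Lemma~\ref{lem-stokes},
\begin{equation}\label{eq-Pn}
 0<\int_U\w_M^n=P^n\leq\vol(L).
\end{equation}

\begin{definition}\label{defn-uniformizing}
A variation with generically injective Higgs field is \emph{uniformizing} if it
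is totally geodesic and $P^n=\vol(L)$.
\end{definition}

By (H1) and \eqref{eq-invariance}, this property does not depend on the
compactification. It holds on $U$ if and only if it holds on a given finite
\'etale cover.

\subsection{Integral variations}

\begin{proposition}\label{prop-shimura}
Let $\V$ be an integral variation with neat monodromy group $\Gamma$ and
generically injective Higgs field. Then $\V$ is uniformizing if and only if it
is of Shimura type.
\end{proposition}

\begin{proof}
Suppose that $\V$ is uniformizing. The group $\Gamma$ is discrete and
torsion-free, so it acts freely and properly on $M$. Put
$Z=\Gamma\backslash M$. By (H5), the period map extends to a proper map
$\phi:U^+\to Z$. Its image is closed analytic of dimension $n$, so it is
surjective.

\emph{The map is bimeromorphic.} The Higgs field has no pole along
$U^+\setminus U$. Hence \eqref{eq-theta} degenerates there, and
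$U^+\setminus U\subset\Supp R$. Since $P$ is nef, Lemma~\ref{lem-zariski} gives
$P^{n-1}\cdot R_1=0$ for every component $R_1$ of $R$. If $R_1$ meets $U^+$, we
apply (H1), (H2) and Lemma~\ref{lem-stokes} on a log resolution of $R_1$, and
obtain
\[
 \int_{R_1\cap U^+}\w_M^{n-1}=P^{n-1}\cdot R_1=0.
\]
Thus the analytic set $\phi(\Supp R\cap U^+)$ has codimension at least $2$ in
$Z$. Let $Z^\circ$ be its complement.

The set $\phi^{-1}(Z^\circ)$ is the complement of a proper analytic subset of
$U$. The map $\phi^{-1}(Z^\circ)\to Z^\circ$ is a proper local biholomorphism,
so it is a connected covering. We have $\pi_1(Z^\circ)=\pi_1(Z)=\Gamma$, and
both maps $\pi_1(\phi^{-1}(Z^\circ))\to\pi_1(U)\to\Gamma$ are surjective. The
covering therefore has degree one. By \eqref{eq-Pn}, $Z$ has finite volume, so
$\Gamma$ is a lattice in $\Aut(M)$.

\emph{The lattice is arithmetic.} In the flag variety containing $\cD$, the
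orbit $\check M=G'_\C\cdot o$ is projective, because $\fl^0\oplus\fl^1$ is
parabolic. The domain $M$ is open in $\check M$ and closed in $\cD$. It is thus
a connected component of $\check M\cap\cD$.

Let $\mathbf H$ be the Zariski closure of $\Gamma$ over $\Q$. It preserves
$\check M$, and $\mathbf H(\R)\subset G$. Hence the identity component
$\mathbf H(\R)^+$ preserves $M$. The homomorphism
$\mathbf H(\R)^+\to\Aut(M)^+$ has compact kernel, because $G$ acts properly on
$\cD$. Its image contains a finite index subgroup of $\Gamma$, so it is
surjective by the Borel density theorem. The discrete group
$\mathbf H(\Z)\cap\mathbf H(\R)^+$ contains a finite index subgroup of the
lattice $\Gamma$, and is therefore commensurable with it.

Thus $\Gamma$ is arithmetic. By \cite{Bor72}, the map $U\to Z$ is algebraic, and
$\V$ is of Shimura type.

\emph{The converse.} Suppose that $\V$ is of Shimura type. It is then totally
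geodesic and descends to $Z$. After passing to a finite index subgroup of
$\Gamma$ and to the corresponding cover of $U$, we may choose a log smooth
toroidal compactification $(\bar Z,S_Z)$ (\cite{AMRT10}). By
\cite[Theorem 3.1 and Proposition 3.4]{Mum77}, local generators of
$K_{\bar Z}+S_Z$ and of its dual have logarithmic growth for the invariant
metric. This growth condition determines the extension of $K_Z$. By (H2), the
line bundle $P$ formed on $\bar Z$ is therefore $K_{\bar Z}+S_Z$.

Choose $Y$ so that $U\to Z$ extends to a birational morphism
$\bar\phi:Y\to\bar Z$. Then $P=\bar\phi^*(K_{\bar Z}+S_Z)$, and $R$ is the
logarithmic ramification divisor of $\bar\phi$. By condition (2) of
Definition~\ref{defn-shimura}, a non-exceptional prime divisor of $Y$ lies in
$S$ exactly when its image lies in $S_Z$. Hence $R$ is $\bar\phi$-exceptional,
and $\vol(L)=P^n$.
\end{proof}

\section{The Arakelov inequality and its equality case}\label{sec-proofs}

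\subsection{Proof of Theorem \ref{thm-inequality}}
Write $v=v(\V)$ and $\gamma=\gamma(\V)$. Let $H$ be the endomorphism of $E$
that acts on $E^p$ by $p-\bar p$. Then
\[
 \tr H=0,\qquad|H|^2=v,\qquad[H,\theta]=-\theta.
\]
Put $\eta=\ip\sum\tr(\theta_k\theta_l^*)\,dz_k\wedge d\bar z_l$. This is a
semipositive form on $U$.

Given a K\"ahler metric $\w$, put $e=|\theta|^2=\Lambda\eta$. By
\eqref{eq-curvature}, the mean curvature of $E$ is
$K=\sum_k[\theta_k^*,\theta_k]$. Cyclicity of the trace gives
\begin{equation}\label{eq-traces}
 \tr(HK)=e,\qquad\sum_k\tr\bigl([K,\theta_k]\,\theta_k^*\bigr)=-|K|^2.
\end{equation}
In particular, $e^2\leq v|K|^2$. The mean curvature of the cotangent bundle is
minus the transpose of the Ricci endomorphism. Viewing $\theta$ as a
holomorphic section of $\End E\otimes\Omega^1$, we obtain
\begin{equation}\label{eq-Ktheta}
 -\langle\cK\theta,\theta\rangle=|K|^2+\langle\Ric\w,\eta\rangle.
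\end{equation}

Take the metrics $\w_j$ of Theorem~\ref{thm-metrics}, and pull $\V$ back to
$U_j$. An index $j$ marks the quantities computed with $\w_j$. In particular,
$\nabla^j$ is the resulting connection on $\End E\otimes\Omega^1$. Put
$b_j=\int B_j\wedge\w_j^{n-1}$. By Theorem~\ref{thm-metrics},
Lemma~\ref{lem-stokes}, (H2) and \eqref{eq-traces},
\begin{equation}\label{eq-limits}
 b_j\to0,\qquad\int d\nu_j\to\mu_\Omega,\qquad\int e_j\,d\nu_j\to\gamma.
\end{equation}

\begin{proposition}[Bochner estimate]\label{prop-bochner}
For every $\delta>0$,
\begin{equation}\label{eq-key}
 \int_{U_j}\left(\frac{\delta|\nabla^j\theta|^2}{(e_j+\delta)^2}
 +\frac{|K_j|^2-e_j}{e_j+\delta}\right)d\nu_j\leq b_j.
\end{equation}
\end{proposition}

\begin{proof}
Both $B_j$ and $\eta$ are semipositive, so
$\langle B_j,\eta\rangle\leq e_j\Lambda B_j$. Theorem~\ref{thm-metrics}(2) then
gives $\langle\Ric\w_j,\eta\rangle\geq-e_j-e_j\Lambda B_j$. By
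\eqref{eq-bochner} and \eqref{eq-Ktheta},
\[
 \Delta\log(e_j+\delta)\geq
 \frac{\delta|\nabla^j\theta|^2}{(e_j+\delta)^2}
 +\frac{|K_j|^2-e_j}{e_j+\delta}-\Lambda B_j.
\]
The function $e_j$ is bounded by (H2). The right-hand side is bounded below,
since $B_j$ is smooth on $Y_j$. Now apply Lemma~\ref{lem-stokes}(2).
\end{proof}

\subsubsection{The inequality}
By \eqref{eq-key}, $\int|K_j|^2(e_j+\delta)^{-1}d\nu_j\leq\int d\nu_j+b_j$. We
apply the Cauchy--Schwarz inequality, let $\delta\to0$, and use
\eqref{eq-limits}. This gives
\begin{equation}\label{eq-L1}
 \limsup_{j\to\infty}\int|K_j|\,d\nu_j\leq(\mu_\Omega\gamma)^{1/2}.
\end{equation}

Let $\cF\subset E^p$ be a saturated subsheaf of rank $r$. Let $\Pi_\cF$ be the
orthogonal projection onto it, which is defined almost everywhere. Give the
line bundle $\det\cF$ a smooth metric on $Y$, with first Chern form $\beta$.
Consider the natural section $\sigma$ of $(\det\cF)^{-1}\otimes\bigwedge^rE^p$.
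Almost everywhere on $U_j$,
\[
 \langle\cK\sigma,\sigma\rangle
 =\bigl(\tr(K_j\Pi_\cF)-\Lambda\pi_j^*\beta\bigr)|\sigma|^2,
\]
and the factor in parentheses is bounded. By (H2), $\log(|\sigma|^2+\delta)$ is
integrable. Applying \eqref{eq-bochner} and Lemma~\ref{lem-stokes}, and letting
$\delta\to0$, we obtain
\begin{equation}\label{eq-CW}
 A_j^{n-1}\cdot\pi_j^*c_1(\cF)\leq\int\tr(K_j\Pi_\cF)\,d\nu_j.
\end{equation}
For $\cF=E^p$, equality holds by (H2) and Lemma~\ref{lem-stokes}(1).

Let $\cF_1\subset\cdots\subset\cF_m=E^p$ be the HN filtration, with quotient
slopes $\lambda_1>\cdots>\lambda_m$. Define a measurable endomorphism $\Phi$ of
$E$ by
\[
 \Phi|_{E^p}=\sum_{k<m}(\lambda_k-\lambda_{k+1})\Pi_{\cF_k}
 +\lambda_m\operatorname{Id}.
\]
Its eigenvalues are the $\mu_{p,i}$, so $|\Phi|^2$ is the constant
$J:=\sum_{p,i}\mu_{p,i}^2$. Summing \eqref{eq-CW} and using
Theorem~\ref{thm-metrics}(1) and \eqref{eq-L1}, we find
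\[
 J\leq\liminf_{j\to\infty}\int\tr(K_j\Phi)\,d\nu_j
 \leq J^{1/2}(\mu_\Omega\gamma)^{1/2}.
\]
Hence $J\leq\mu_\Omega\gamma$. Since $\sum_{p,i}(p-\bar p)\mu_{p,i}=\gamma$,
the left-hand side of \eqref{eq-quantitative} equals
\[
 J-2\mu_\Omega\gamma+\mu_\Omega^2v\leq\mu_\Omega(\mu_\Omega v-\gamma).
\]
This proves (i).

\subsubsection{Vanishing defect}
If $\Ar(\V)=0$, the semistability of the $E^p$ follows from (i). For the
remaining assertion we use the following lemma.

\begin{lemma}\label{lem-measure}
If $\Ar(\V)=0$, then $\nabla^j\theta\to0$ in measure on compact subsets of
$U_0$. Here the norm and the measure are those of the fixed metric $\w_0$.
\end{lemma}

\begin{proof}
If $v=0$, then $\theta=0$. Otherwise take $\delta=v$ in \eqref{eq-key}. From
$e_j^2\leq v|K_j|^2$ we get
\[
 \frac{|K_j|^2-e_j}{e_j+v}\geq\frac{e_j(e_j-v)}{v(e_j+v)}
 =\frac{e_j-v}{2v}+\frac{(e_j-v)^2}{2v(e_j+v)}.
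\]
By \eqref{eq-limits}, it follows that
\[
 \int\frac{v|\nabla^j\theta|^2}{(e_j+v)^2}\,d\nu_j
 \leq b_j+\frac1{2v}\int(v-e_j)\,d\nu_j
 \longrightarrow\frac{\Ar(\V)}{2v}=0.
\]
Let $W$, $\kappa$ and $C$ be as in Theorem~\ref{thm-metrics}(4). Let
$W_j\subset W$ be the set where $C^{-1}\w_0\leq\w_j\leq C\w_0$. On $W_j$, the
function $e_j$ is bounded independently of $j$. Hence
$\int_{W_j}|\nabla^j\theta|_{\w_0}^2\,\w_0^n\to0$. The set $W\setminus W_j$ has
measure at most $\kappa$, and $\kappa$ is arbitrary.
\end{proof}

Let $U_1\subset U_0$ be the set where $\theta$ has maximal rank. In fixed local
coordinates,
\begin{equation}\label{eq-christoffel}
 (\nabla^j\theta)_{kl}=\nabla_k\theta_l-\sum_m\Gamma^m_{kl}(\w_j)\,\theta_m,
\end{equation}
where the $\Gamma^m_{kl}(\w_j)$ are the Christoffel symbols. The component of
\eqref{eq-christoffel} orthogonal to $\fa=\theta(T_U)$ is continuous on $U_1$
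and independent of $j$. By Lemma~\ref{lem-measure}, it vanishes. Since $\fa$ is
also a holomorphic subbundle, it is preserved by $\nabla$.
Lemma~\ref{lem-parallel} completes the proof of (ii).\qed

\subsection{Proof of Theorem \ref{thm-equality}}
The first step does not use the integral structure.

\begin{proposition}\label{prop-uniformizing}
Let $\V=\bigoplus\V_\alpha$ be a variation with generically injective Higgs
field, decomposed as in \textup{(H3)}. Then $\V$ is uniformizing if and only if
$\Ar(\V_\alpha)=0$ for all $\alpha$.
\end{proposition}

\begin{proof}
The divisor $L$ is big by (H4). Let $U_1\subset U_0$ be the set where $\theta$
is injective. It is connected, and $\eta$ is a K\"ahler metric on it.

We first note some consequences of total geodesy. In that case $\eta$ comes
from an invariant K\"ahler metric on $M$. Hence $\eta$ and $\w_M$ have the same
Levi-Civita connection on $U_1$. Moreover $\theta$ is a holomorphic isometry
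from $(T_{U_1},\eta)$ onto the parallel subbundle $\fl^{-1}$. Therefore
\begin{equation}\label{eq-parallel}
 \nabla_k\theta_l=\sum_m\Gamma^m_{kl}(\w_M)\,\theta_m\quad\text{on }U_1.
\end{equation}

\emph{Suppose that all the defects vanish.} We apply Lemma~\ref{lem-measure} to
each summand, with the same sequence $\w_j$. It shows that
$\nabla^j\theta\to0$ in measure for the total Higgs field. The argument
following \eqref{eq-christoffel} then shows that $\V$ is totally geodesic.

The $\theta_m$ are linearly independent on $U_1$. By \eqref{eq-christoffel} and
\eqref{eq-parallel}, $\Gamma^m_{kl}(\w_j)\to\Gamma^m_{kl}(\w_M)$ locally in
measure. Taking traces, we obtain
\[
 \partial\log(\w_j^n/\w_M^n)\longrightarrow0
 \quad\text{locally in measure on }U_1.
\]
By Theorem~\ref{thm-metrics}(3), the real function $\log(\Upsilon/\w_M^n)$ lies
in $W^{1,1}_{\rm loc}(U_1)$ and has zero gradient. Thus $\Upsilon=c\,\w_M^n$
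for a constant $c>0$. It follows that $\w_j\to dd^c\log\w_M^n=\w_M$ weakly on
$U_1$.

Let $\chi\geq0$ be a nonzero test function on $U_1$. Fatou's lemma and the
arithmetic-geometric mean inequality give
\begin{align*}
 c^{1/n}\int\chi\,\w_M^n
 &\leq\liminf_{j\to\infty}\int\chi\,(\w_j^n/\w_M^n)^{1/n}\,\w_M^n\\
 &\leq\lim_{j\to\infty}\int\chi\,\w_j\wedge\w_M^{n-1}=\int\chi\,\w_M^n.
\end{align*}
Hence $c\leq1$ and $\vol(L)=\int\Upsilon=cP^n\leq P^n$. By \eqref{eq-Pn}, $\V$
is uniformizing.

\emph{Suppose that $\V$ is uniformizing.} We compute on $U_1$ with the metric
$\w_M$. Let $\theta_\alpha$, $H_\alpha$ and $K_\alpha$ be the objects attached
to $\V_\alpha$. By \eqref{eq-parallel}, $\theta_\alpha$ is parallel, and hence
so is $K_\alpha$. A parallel section is annihilated by the mean curvature. As
$\Ric\w_M=-\w_M$, this says that
\[
 [K_\alpha,\theta_\alpha]+\theta_\alpha=0.
\]
Thus $K_\alpha-H_\alpha$ is parallel and self-adjoint, and it commutes with
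$\theta_\alpha$ and $\theta_\alpha^*$. It is therefore a flat endomorphism. The
local system $\V_\alpha|_{U_1}$ is irreducible, because
$\pi_1(U_1)\to\pi_1(U)$ is surjective. Since $K_\alpha-H_\alpha$ is trace-free,
Schur's lemma gives $K_\alpha=H_\alpha$.

By Lemma~\ref{lem-zariski} and \eqref{eq-LPR},
$\langle L^{n-1}\rangle=P^{n-1}$. Lemma~\ref{lem-stokes}(1) now yields
\[
 \gamma(\V_\alpha)=\int_{U_1}\tr(H_\alpha K_\alpha)\,\frac{\w_M^n}{n}
 =v(\V_\alpha)\,\frac{P^n}{n}=v(\V_\alpha)\,\mu_\Omega.\qedhere
\]
\end{proof}

Let $\V$ be as in Theorem~\ref{thm-equality}. Its monodromy group becomes neat
on a finite \'etale cover $U'$, and being uniformizing is unaffected by this
cover. The equivalence of (i) and (ii) therefore follows from
Propositions~\ref{prop-uniformizing} and~\ref{prop-shimura}.

Assume these conditions, and suppose that $L$ is nef. By
Lemma~\ref{lem-zariski}, $R=0$. Hence \eqref{eq-theta} is an isomorphism on all
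of $Y$, and $U'\to\Gamma\backslash M$ is \'etale.

It remains to show that this map is proper. Choose a log smooth
compactification $(Y',S')$ of $U'$ with a morphism $\tau:Y'\to Y$. Let $S'_0$
be a component of $S'$, and let $y\in S$ be the image of a general point of
$S'_0$. Write $S=\{z_1\cdots z_r=0\}$ near $y$, and let $m_i$ be the order of
$\tau^*z_i$ along $S'_0$. The $m_i$ are not all zero. The residue of the
pulled-back Higgs field along $S'_0$ is the value at $y$ of
\[
 \theta\Bigl(\sum_im_i\,z_i\frac{\partial}{\partial z_i}\Bigr).
\]
It is nonzero, because \eqref{eq-theta} is an isomorphism. The variation thus
does not extend across $S'_0$, so the local monodromy there is nontrivial. By
(H5), $U'\to\Gamma\backslash M$ is proper. Being also \'etale and birational,
it is an isomorphism.\qed

\subsection{Proof of Theorem \ref{thm-kuga}}
We apply Theorem~\ref{thm-equality} to $R^1f_*\C$. Its period map is
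generically immersive, and degrees are computed with $L^{n-1}$ because $L$ is
nef.

An irreducible summand is unitary exactly when it has a single nonzero Hodge
bundle, and then its defect is zero. For the other summands,
\eqref{eq-weightone} shows that the defect vanishes exactly when equality holds
in \eqref{eq-arakelov}. Thus condition (i) of Theorem~\ref{thm-kuga} is
condition (i) of Theorem~\ref{thm-equality}.

If it holds, a finite \'etale cover of $U$ is isomorphic to
$\Gamma\backslash M$, where $M$ is a Hermitian subdomain contained in
$\mathbb H_g$ and $\Gamma$ is a neat arithmetic lattice. The pulled-back family
is then a Kuga fibre space. Conversely, a Kuga fibre space is of Shimura type
on any finite \'etale cover on which its monodromy group is neat.\qed

\end{document}
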